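\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\textit{#1.}}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Sharp Conditions for the Simultaneous Distribution of the Fractional Parts of Riemann Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ford, Meng and Zaharescu found a secondary term in the distribution of $(\{\alpha_1\gamma\},\ldots,\{\alpha_n\gamma\})$, where $\gamma$ runs over the ordinates of the zeros of the Riemann zeta-function. We determine exactly for which $\ba$ their formula holds on the Sobolev space $W^{s,p}(\TT^n)$, for all $s\ge1$ with $s>n/p$. Under their Diophantine hypothesis, it follows that the formula holds for Lipschitz functions, and that their Fourier decay exponent $B>n+2$ can be lowered to $B>n$, which is best possible. We also prove the formula for the number of points in almost every ball. All results are unconditional.
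\end{abstract}

\section{Introduction and statement of results}

Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of the Riemann zeta-function, counted with multiplicity. The number of those with $0<\gamma\le T$ is (\cite{Titch}, Theorem 9.4)
\begin{equation}\label{NT}
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T).
\end{equation}
For fixed $\alpha\ne0$, the numbers $\alpha\gamma$ are equidistributed in $\TT=\RR/\ZZ$. This was observed by Rademacher \cite{radema} under the Riemann Hypothesis (RH) and proved by Hlawka \cite{hla}. Ford and Zaharescu \cite{fz} found a secondary term of size $T$ in $\sum_{0<\gamma\le T}h(\alpha\gamma)$ for a class of functions $h$ containing $C^2(\TT)$. They conjectured that their formula remains true when $h$ is the indicator function of an interval. This is open even on RH; see Ford, Soundararajan and Zaharescu \cite{fsz}.

Ford, Meng and Zaharescu \cite{fmz} studied the points $\gamma\ba\in\TT^n$, where $\ba=(\alpha_1,\ldots,\alpha_n)$ and $n\ge2$. We assume that the $\alpha_i$ are linearly independent over $\mathbb{Q}$, since otherwise these points are not equidistributed. Let $\PP_{\ba}$ be the set of prime powers $k$ such that $\log k=2\pi\,\bm_k\cdot\ba$ for some $\bm_k\in\ZZ^n$. It consists of powers of at most $n$ primes, and the density function of \cite{fmz} may be written as
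\[
g_{\ba}(\bx)=-\frac1\pi\sum_{k\in\PP_{\ba}}\frac{\Lambda(k)}{\sqrt k}\cos(2\pi\,\bm_k\cdot\bx).
\]
Write $e(x)=e^{2\pi ix}$, and let $\|\bm\|$ and $|\bm|$ be the sup-norm and the Euclidean norm. The main theorem of \cite{fmz} states that
\begin{equation}\label{main}
\sum_{0<\gamma\le T}h(\gamma\ba)=N(T)\int_{\TT^n}h+T\int_{\TT^n}hg_{\ba}+o(T)\qquad(T\to\infty),
\end{equation}
provided that $|\bm\cdot\ba|\gg e^{-\|\bm\|}$ for $\bm\neq\mathbf 0$, and that $h(\bx)=\sum c_{\bm}e(\bm\cdot\bx)$ satisfies
\begin{equation}\label{decay}
c_{\bm}\ll(1+\|\bm\|)^{-B}
\end{equation}
for some $B>n+2$. Liu and Zaharescu \cite{lz} treated Dirichlet $L$-functions. Beckwith, Liu, Thorner and Zaharescu \cite{bltz} proved the analogue for $\mathrm{GL}_2$ $L$-functions, with a Diophantine condition of the same type and $h\in C^{n+2}(\TT^n)$, and remarked that $C^{n+1}(\TT^n)$ can be reached.

Our aim is to find the exact relation between the smoothness of $h$ and the Diophantine properties of $\ba$ that \eqref{main} requires. We say that $\ba$ satisfies $(D_s)$ if, for some constant $C$,
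\begin{equation}
|\bm\cdot\ba|\ge\exp(-C\|\bm\|^s)\qquad\text{for all }\bm\in\ZZ^n\setminus\{\mathbf 0\}.\tag{$D_s$}
\end{equation}
Let $W^{s,p}$ be the Sobolev space of those $h$ for which $\sum(1+|\bm|^2)^{s/2}c_{\bm}e(\bm\cdot\bx)$ lies in $L^p(\TT^n)$. When $s>n/p$, its elements are continuous functions.

\begin{theorem}\label{thm-sob}
Let $n\ge2$, $1<p<\infty$, $s\ge1$ and $s>n/p$. Then \eqref{main} holds for every $h\in W^{s,p}$ if and only if $\ba$ satisfies $(D_s)$.
\end{theorem}

The hypothesis of \cite{fmz} implies $(D_1)$. Under this condition one derivative is enough in every dimension.

\begin{coro}\label{cor}
Let $n\ge2$ and let $\ba$ satisfy $(D_1)$. Then \eqref{main} holds for every Lipschitz function $h$, and for every $h$ satisfying \eqref{decay} with some $B>n$.
\end{coro}

\noindent\textbf{Remark 1.} The conditions $B>n$ and $s>n/p$ are best possible. If $B=n$ or $s=n/p$, then for every $\ba$ there is a continuous $h$ in the class for which \eqref{main} fails; see the Remarks at the end of Section \ref{sec-sob}. So for $p\le n$, Theorem \ref{thm-sob} covers the whole range of $s$.

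\medskip
We can also find the exact condition for the class \eqref{decay}. Let $B_n$ be the larger root of $2B^2-(2n+1)B+n-1=0$, so that $n<B_n<n+\frac1{2n-1}$.

\begin{theorem}\label{thm-B}
Let $n\ge2$ and $B\ge B_n$. Then \eqref{main} holds for every $h$ satisfying \eqref{decay} if and only if
\begin{equation}\label{littleo}
\log|\bm\cdot\ba|=o(\|\bm\|^B)\qquad(\|\bm\|\to\infty).
\end{equation}
For $n<B<B_n$, condition \eqref{littleo} is necessary, and the same condition with exponent $\frac{n-1}{2n+1-2B}$ in place of $B$ is sufficient.
\end{theorem}

Next we remove the smoothing. For $\Omega\subset\TT^n$, the expected formula is
\begin{equation}\label{count}
\#\{0<\gamma\le T:\gamma\ba\in\Omega\}=|\Omega|N(T)+T\int_\Omega g_{\ba}+o(T).
\end{equation}
For $n=1$ this is the conjecture of \cite{fz}, and its $\mathrm{GL}_2$ analogue for boxes is conjectured in \cite{bltz}. We know of no earlier case of \eqref{count} with a non-zero secondary term. Sets in $\RR^n$ of diameter less than $1$ will be regarded as subsets of $\TT^n$.

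\begin{theorem}\label{thm-ball}
Let $n\ge2$, and let $\ba$ satisfy $(D_s)$ for some $s<\frac{n+1}2$. Then \eqref{count} holds for the ball with center $\by$ and radius $\tau$, for almost every $(\by,\tau)\in\TT^n\times(0,\frac12)$. If $n\ge3$, it also holds for almost every rigid motion of any given convex body of diameter less than $1$.

The assertion about balls is false for some $\ba$ satisfying $(D_{(n+1)/2})$.
\end{theorem}

Finally, if $\ba$ is allowed to vary while its relations with the primes are kept, we obtain all boxes, that is, all products of $n$ intervals.

\begin{theorem}\label{thm-box}
Let $M$ be an $r\times n$ integer matrix of rank $r$, where $1\le r<n$. Let $p_1,\ldots,p_r$ be distinct primes and $a_1,\ldots,a_r$ non-zero rationals, and put
\[
V=\left\{\ba\in\RR^n:2\pi M\ba^{\top}=(a_1\log p_1,\ldots,a_r\log p_r)^{\top}\right\}.
\]
Suppose that no coordinate is constant on $V$. Then for almost every $\ba\in V$ we have $g_{\ba}\neq0$, and \eqref{count} holds for every box $\Omega$.
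\end{theorem}

\noindent\textbf{Example.} The first numerical example of \cite{fmz} has $\alpha_1+\alpha_2=\frac{\log2}{2\pi}$ and $\alpha_1-\alpha_2=\frac{\log3}{4\pi}$. This vector satisfies $(D_1)$ by unique factorization, so \eqref{count} holds for almost every disc. If we keep only the first equation, Theorem \ref{thm-box} gives \eqref{count} for all boxes, for almost every $\ba$ on that line.

\medskip
\noindent\textbf{Remark 2.} We leave three questions open. We do not know whether \eqref{littleo} is sufficient when $n<B<B_n$. We do not prove \eqref{count} for all boxes and a prescribed $\ba$, which would contain the one-dimensional problem. We also do not treat $n/p<s<1$ in Theorem \ref{thm-sob}. By uniform boundedness, that case would give $\sum_{0<\gamma\le T}x^{i\gamma}\ll T(\log x)^s$ for $x=e^{2\pi k|\alpha_1|}$, $k\geq 1$. As far as we know, even the bound $o(N(T))$ is open on RH when $x$ is near $T^3$.

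\medskip
As in \cite{fz} and \cite{fmz}, we use Landau's formula and Selberg's density theorem, and we pair $\rho$ with $1-\bar\rho$. Those papers estimate each Fourier coefficient separately. We treat all frequencies of a given size together in $L^p$, using Fujii's bound for clusters of zeros and a restriction estimate for the line $t\ba$. Averaging over translations in Theorem \ref{thm-ball} follows Kendall's method \cite{ken} for lattice points. For discs we also need the local smoothing theorem of Guth, Wang and Zhang \cite{gwz}.

\section{Proof of Theorem \ref{thm-sob}}\label{sec-sob}

Throughout, $T$ is large, $L=\log T$ and $\ell(t)=\frac1{2\pi}\log\frac t{2\pi}$. The letter $I$ denotes an interval $(T_1,T_2]\subset(T,2T]$ of length $|I|\ge T/L^3$. A trigonometric polynomial has degree at most $K$ if its frequencies satisfy $\|\bm\|\le K$, and $\|\cdot\|_p$ is the norm of $L^p(\TT^n)$. Implied constants may depend on $\ba$, on $h$ and on fixed exponents. The proof of Theorem \ref{thm-sob} is also valid for $n=1$, and we use this in Section \ref{sec-box}.

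We quote four known results.

\begin{lem}\label{lem-known}
\emph{(i)} For $x,T>1$, with $n_x$ the prime power nearest to $x$,
\[
\sum_{0<\gamma\le T}x^\rho=-\frac{\Lambda(n_x)}{2\pi}\int_0^T(x/n_x)^{it}\,dt+O\left(x\log^2(2xT)+\frac{\log2T}{\log x}\right).
\]
\emph{(ii)} Uniformly for $\theta\ge0$, there are $O(T^{1-\theta/4}L)$ zeros with $0<\gamma\le2T$ and $|\beta-\frac12|\ge\theta$.

\noindent\emph{(iii)} For each fixed $k\ge1$, we have $\int_{T/2}^{3T}(N(t+4/L)-N(t))^k\,dt\ll T$.

\noindent\emph{(iv)} Let $Y\ge3$, let $p_1,\ldots,p_l\le Y$ be distinct primes, and let $b_1,\ldots,b_l\in[-Y,Y]$ be integers, not all zero. Then $|\sum b_i\log p_i|\ge\exp(-C_l(\log Y)^{l+1})$.
\end{lem}

Part (i) is Lemma 1 of \cite{fz}, a form of the Landau--Gonek formula. Part (ii) is due to Selberg (\cite{Titch}, Theorem 9.19(C)). Part (iii) follows from Fujii's unconditional bound for the moments of $S(t+u)-S(t)$ (\cite{fujii}; see also \cite{Titch}, \S9.25). Part (iv) is a case of the theorem of Baker and W\"ustholz \cite{bw}.

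Let $\PP(T)$ be the set of prime powers $k\le T^{1/5}$ such that $|\log k-2\pi\,\bm\cdot\ba|\le T^{-1/2}$ for some $\bm\in\ZZ^n$ with $\|\bm\|\le L$. Put
\[
G(t)=G_T(t)=-\frac1\pi\sum_{k\in\PP(T)}\frac{\Lambda(k)}{\sqrt k}\cos(t\log k).
\]

\begin{lem}\label{lem-G}
We have $\sum_{k\in\PP(T)}\Lambda(k)/\sqrt k\ll1$. If $h$ is Riemann integrable, then uniformly for $T\le T'\le2T$,
\[
\int_T^{T'}h(t\ba)G(t)\,dt=(T'-T)\int_{\TT^n}hg_{\ba}+o(T).
\]
\end{lem}

\pf{Proof} Each $\bm$ accounts for at most one $k$, so $\PP(T)$ has $O(L^n)$ elements. Let $Y=L^{3n+3}$. We claim that the elements up to $Y$ are powers of at most $n$ primes. Otherwise, choose such elements $k_0,\ldots,k_n$ that are powers of distinct primes. By Cramer's rule, their vectors $\bm$ satisfy a non-trivial linear relation with integer coefficients $b_i\ll L^n$. Hence $\sum b_i\log k_i\ll L^nT^{-1/2}$. But Lemma \ref{lem-known}(iv) gives the lower bound $\exp(-O((\log L)^{n+2}))$, a contradiction.

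Since $\Lambda(k)/\sqrt k\ll k^{-1/3}$, it follows that
\begin{equation}\label{tail}
\sum_{k\in\PP(T),\ k>X}\frac{\Lambda(k)}{\sqrt k}\ll X^{-1/3}+\frac1L\qquad(X\ge1).
\end{equation}
This proves the first assertion. The same bound holds for $\PP_{\ba}$.

For fixed $k$, the mean value of $h(t\ba)\cos(t\log k)$ over $[0,T]$ tends to $\int h(\bx)\cos(2\pi\,\bm_k\cdot\bx)\,d\bx$ if $k\in\PP_{\ba}$, and to $0$ otherwise. This is clear for a trigonometric polynomial $P$. It extends to $h$ because, by the Kronecker--Weyl theorem, the mean value of $|h-P|(t\ba)$ tends to $\|h-P\|_1$. Each element of $\PP_{\ba}$ lies in $\PP(T)$ for large $T$. We apply these facts to the terms $k\le X$, use \eqref{tail}, and let $X\to\infty$.\done

\begin{lem}\label{lem-explicit}
Put $z_\rho=\gamma-i(\beta-\frac12)$. There is a constant $c_0\in(0,1]$ such that, for $\|\bm\|\le c_0L$ and $\xi=\bm\cdot\ba$,
\[
\sum_{\gamma\in I}e(\xi z_\rho)=\int_Ie(\xi t)(\ell(t)+G(t))\,dt+O(T^{1/2}L).
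\]
\end{lem}

\pf{Proof} The zeros are symmetric under $\rho\mapsto1-\bar\rho$, so changing the sign of $\xi$ conjugates both sides. We may therefore assume $\xi\ge0$. Put $x=e^{2\pi\xi}$, so that $e(\xi z_\rho)=x^{\rho-1/2}$, and choose $c_0$ so that $x\le T^{1/6}$. We have
\[
\int_Ie(\xi t)G(t)\,dt=-\frac1{2\pi}\sum_{k\in\PP(T)}\frac{\Lambda(k)}{\sqrt k}\int_I\left((x/k)^{it}+(xk)^{it}\right)dt.
\]
A prime power $k$ with $|\log(x/k)|\le T^{-1/2}$ must equal $n_x$, and it then lies in $\PP(T)$. By Lemma \ref{lem-G}, it follows that
\begin{equation}\label{Gint}
\int_Ie(\xi t)G(t)\,dt=-\frac{\Lambda(n_x)}{2\pi\sqrt x}\int_I(x/n_x)^{it}\,dt+O(T^{1/2}).
\end{equation}
Here both sides are $O(T^{1/2})$ if there is no such $k$.

If $\xi>T^{-1/2}$, then $\int_Ie(\xi t)\ell(t)\,dt\ll T^{1/2}L$, and the result follows from \eqref{Gint} and Lemma \ref{lem-known}(i). If $\xi\le T^{-1/2}$, then \eqref{Gint} is $O(T^{1/2})$ and $e(\xi z_\rho)=e(\xi\gamma)+O(T^{-1/2})$. The result then follows from \eqref{NT} by partial summation.\done

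The Diophantine properties of $\ba$ enter through one quantity. Let $\lambda=\lambda(T)$ be the minimum of $L$ and of all $\|\bm\|$ with $\bm\ne\mathbf 0$ and $|\bm\cdot\ba|\le2T^{-1/2}$. For $s\ge1$,
\begin{equation}\label{lambda}
(D_s)\quad\text{implies}\quad\lambda\gg L^{1/s}.
\end{equation}

\begin{lem}\label{lem-restrict}
\emph{(i)} For fixed $A>n-1$, the sum of $\|\bm\|^{-A}$ over $\bm\neq\mathbf 0$ with $|\bm\cdot\ba|\le T^{-1/2}$ is $O(\lambda^{-A})$.

\noindent\emph{(ii)} Let $1\le p\le\infty$ and $K\ge1$, let $P$ have degree at most $K$, and let $J$ be an interval with $|J|\ge T^{1/2}$. Then
\[
\left(\frac1{|J|}\int_J|P(t\ba)|^p\,dt\right)^{1/p}\ll\left(1+\frac K\lambda\right)^{(n-1)/p}\|P\|_p.
\]
\end{lem}

\pf{Proof} Consider the $\bm$ with $\|\bm\|\le K$ and $|\bm\cdot\ba|\le T^{-1/2}$. The open cubes of side $\lambda$ centered at these points are disjoint. They lie within $O(\lambda)$ of a hyperplane and within $O(K+\lambda)$ of the origin. Comparing volumes, we get
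\begin{equation}\label{packing}
\#\{\bm:\|\bm\|\le K,\ |\bm\cdot\ba|\le T^{-1/2}\}\ll(1+K/\lambda)^{n-1}.
\end{equation}
All non-zero points counted here have $\|\bm\|\ge\lambda$, so (i) follows by dyadic summation.

In (ii) we may assume that $p<\infty$ and that $K$ is an integer. Let $\mathcal F_K$ be the Fej\'er kernel. Convolution with $\prod_i(2\mathcal F_{2K}-\mathcal F_K)(x_i)$ reproduces $P$. Hence $|P|^p\ll|P|^p*\Psi$, where $\Psi(\bx)=\prod_i(2\mathcal F_{2K}+\mathcal F_K)(x_i)$ is non-negative, of degree at most $2K$, and has Fourier coefficients bounded by $3^n$.

Choose $\phi\ge1_J$ on $\RR$ with $\int\phi\ll|J|$ and with $\widehat\phi$ supported in $[-1/|J|,1/|J|]$. By \eqref{packing}, uniformly in $\by$,
\[
\int_J\Psi(t\ba-\by)\,dt\le\int_{\RR}\phi(t)\Psi(t\ba-\by)\,dt\ll|J|(1+K/\lambda)^{n-1}.
\]
Multiplying by $|P(\by)|^p$ and integrating over $\by$ gives (ii).\done

\begin{lem}\label{lem-sample}
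Let $1<p\le\infty$ and $\epsilon>0$. There is $d=d(p,\epsilon)\ge1$ such that, uniformly for weights $w_\rho\ge0$, for $K\ge1$ and for $P$ of degree at most $K$,
\[
\frac1{|I|}\sum_{\gamma\in I}w_\rho|P(\gamma\ba)|\ll\Big(\frac T{|I|}\Big)^{\epsilon}\,[w]\,L\Big(1+\frac KL\Big)^{1/p}\Big(1+\frac K\lambda\Big)^{(n-1)/p}\|P\|_p,
\]
where $[w]=\big(\frac1{TL}\sum_{T<\gamma\le2T}w_\rho^d\big)^{1/d}$.
\end{lem}

\pf{Proof} Let $1/p+1/q=1$, and take $d\ge\max(2q,2/\epsilon)$. Let $\nu_\rho$ be the number of zeros with ordinate within $1/L$ of $\gamma$. For $\gamma-1/L\le t\le\gamma$ we have $\nu_\rho\le N(t+2/L)-N(t-2/L)$. So Lemma \ref{lem-known}(iii) gives
\begin{equation}\label{nu}
\sum_{T<\gamma\le2T}\nu_\rho^d\le L\int_{T-1}^{2T}\big(N(t+2/L)-N(t-2/L)\big)^{d+1}dt\ll TL.
\end{equation}

Put $f(t)=P(t\ba)$, $U=K+L$ and $J=(T_1-1,T_2]$. As in Gallagher's proof of the large sieve \cite{gal}, we use $|f(\gamma)|\le\int_{\gamma-1/U}^\gamma(U|f|+|f'|)$. This gives
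\[
\sum_{\gamma\in I}w_\rho|f(\gamma)|\le\int_J\big(U|f(t)|+|f'(t)|\big)\Sigma(t)\,dt,\qquad\Sigma(t)=\sum_{\substack{\gamma\in I\\0\le\gamma-t\le1/U}}w_\rho.
\]
By Lemma \ref{lem-restrict}(ii) and Bernstein's inequality, the $L^p$ mean of $U|f|+|f'|$ over $J$ is $O(U(1+K/\lambda)^{(n-1)/p}\|P\|_p)$.

If $\rho$ occurs in $\Sigma(t)$, then that sum has at most $\nu_\rho$ terms. There are $O(|I|L)$ zeros with $\gamma\in I$, so H\"older's inequality and \eqref{nu} give
\[
\left(\frac1{|I|}\int_J\Sigma^q\right)^{1/q}\le\Big(\frac LU\Big)^{1/q}\bigg(\frac1{|I|L}\sum_{\gamma\in I}(w_\rho\nu_\rho)^q\bigg)^{1/q}\ll\Big(\frac LU\Big)^{1/q}\Big(\frac T{|I|}\Big)^{2/d}[w].
\]
Since $U(L/U)^{1/q}=L(U/L)^{1/p}$, another application of H\"older's inequality completes the proof.\done

We come to the main estimate. Define
\begin{align*}
E_I(h)&=\frac1{|I|}\bigg(\sum_{\gamma\in I}h(\gamma\ba)-\int_Ih(t\ba)(\ell(t)+G(t))\,dt\bigg),\\
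\Delta_p(K)&=K\min\left\{\frac KL,\Big(\frac LK\Big)^{1-1/p}\right\}\Big(1+\frac K\lambda\Big)^{(n-1)/p}.
\end{align*}

\begin{lem}\label{lem-main}
Let $1<p\le\infty$ and $\epsilon>0$. Uniformly for $K\ge1$ and for $P$ of degree at most $K$,
\[
E_I(P)\ll(T/|I|)^\epsilon\Delta_p(K)\|P\|_p.
\]
\end{lem}

\pf{Proof} Let $c\le c_0$ be a small positive constant, chosen below. If $K>cL$, we bound the sum in $E_I(P)$ by Lemma \ref{lem-sample} with $w_\rho=1$, and the integral by Lemma \ref{lem-restrict}(ii), using $\ell+G\ll L$.

Now let $K\le cL$, and consider the entire function $f(z)=P(z\ba)$. The polynomial $P$ has $O(L^n)$ coefficients, each at most $\|P\|_p$ in modulus. So by Lemma \ref{lem-explicit},
\begin{equation}\label{offline}
E_I(P)=\frac1{|I|}\sum_{\gamma\in I}\big(f(\gamma)-f(z_\rho)\big)+O\left(\frac{\|P\|_p}L\right).
\end{equation}
Expand $f(z_\rho)$ in a Taylor series about $\gamma$. The linear terms of $\rho$ and $1-\bar\rho$ cancel. Hence the first term on the right of \eqref{offline} is at most
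\begin{equation}\label{taylor}
\sum_{j\ge2}\frac1{j!}\,\frac1{|I|}\sum_{\gamma\in I}|\beta-\tfrac12|^j\,\big|((\ba\cdot\nabla)^jP)(\gamma\ba)\big|
\end{equation}
in modulus. By Bernstein's inequality, $\|(\ba\cdot\nabla)^jP\|_p\le(C_1K)^j\|P\|_p$ with $C_1=C_1(\ba)$. By Lemma \ref{lem-known}(ii), uniformly for $a\ge1$,
\[
\sum_{T<\gamma\le2T}|\beta-\tfrac12|^a\ll TL\int_0^\infty a\theta^{a-1}e^{-\theta L/4}\,d\theta\le TL\Big(\frac{4a}L\Big)^a.
\]
Thus the weights $w_\rho=|\beta-\frac12|^j$ have $[w]\ll(4jd/L)^j$. By Lemma \ref{lem-sample} and $j^j\le e^jj!$, the expression \eqref{taylor} is
\[
\ll\Big(\frac T{|I|}\Big)^\epsilon L\Big(1+\frac K\lambda\Big)^{(n-1)/p}\|P\|_p\sum_{j\ge2}\Big(\frac{4edC_1K}L\Big)^j.
\]
If $c\le1/(8edC_1)$, the last sum is $O(K^2/L^2)$, as required.\done

We record how the lemma will be used. Let $h$ be Riemann integrable and $I=(T,2T]$. By \eqref{NT} and Lemma \ref{lem-G},
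\begin{equation}\label{split}
\frac1T\sum_{T<\gamma\le2T}\Big(h(\gamma\ba)-\int h\Big)=E_I(h)+F_T(h)+\int hg_{\ba}+o(1),
\end{equation}
where
\[
F_T(h)=\frac1T\int_T^{2T}\Big(h(t\ba)-\int h\Big)\ell(t)\,dt.
\]
Summing over dyadic intervals, we see that \eqref{main} holds whenever $E_I(h)\to0$ and $F_T(h)\to0$. Also
\begin{equation}\label{Fchar}
F_T(e(\bm\cdot\bx))\ll L\min\Big(1,\frac1{T|\bm\cdot\ba|}\Big)\qquad(\bm\ne\mathbf 0).
\end{equation}
In particular, \eqref{main} holds for all trigonometric polynomials, with no Diophantine condition. The next lemma supplies the counterexamples.

\begin{lem}\label{lem-counter}
Let $\bm_j\ne\mathbf 0$ be a sequence with $\bm_j\cdot\ba\to0$, and put $d_j=1/\log(1/|\bm_j\cdot\ba|)$. After passing to a subsequence, $h(\bx)=\sum_jd_je(\bm_j\cdot\bx)$ converges absolutely and does not satisfy \eqref{main}.
\end{lem}

\pf{Proof} Write $u_j(\bx)=d_je(\bm_j\cdot\bx)$ and
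\[
R_T(h)=\frac1T\sum_{0<\gamma\le T}\Big(h(\gamma\ba)-\int h\Big)-\int hg_{\ba}.
\]
Let $t_j=1/(6|\bm_j\cdot\ba|)$. For $0<\gamma\le t_j$ we have $\Re\,e(\gamma\,\bm_j\cdot\ba)\ge\frac12$, so $\Re R_{t_j}(u_j)\ge\frac1{4\pi}-o(1)$. For fixed $i$, both $R_{t_j}(u_i)$ and $R_{t_i}(u_j)$ tend to $0$ as $j\to\infty$. We may therefore choose the subsequence inductively so that $d_j\le2^{-j}$ and $\sum_{i\ne j}|R_{t_j}(u_i)|\le\frac1{50}$ for all $j$. Then $\liminf\Re R_{t_j}(h)\ge\frac1{4\pi}-\frac1{50}>0$.\done

We shall use the standard Littlewood--Paley decomposition. Fix a smooth radial function $\varphi$ on $\RR^n$ with $\varphi(\by)=1$ for $|\by|\le\frac12$ and $\varphi(\by)=0$ for $|\by|\ge1$. From now on, sums over $K$ run over powers of $2$. Put $h_1=\int h$ and
\[
h_K(\bx)=\sum_{\bm}\psi_K(\bm)c_{\bm}e(\bm\cdot\bx),\qquad\psi_K(\bm)=\varphi(\bm/K)-\varphi(2\bm/K)\qquad(K\ge2).
\]
Then $\|h_K\|_p\ll\|h\|_p$, and $\sum_Kh_K$ converges uniformly to $h$ if $h$ is continuous. For $K\ge2$, the frequencies of $h_K$ satisfy $K/4<|\bm|<K$. On functions with such frequencies, the multipliers $|\bm|^a$ and $(1+|\bm|^2)^{a/2}$ have norm $O(K^a)$ in $L^p$, for each fixed real $a$.

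\pf{Proof of Theorem \ref{thm-sob}}
Assume $(D_s)$, and let $h\in W^{s,p}$. Write $\|h_K\|_p=\eta_KK^{-s}$. The numbers $\eta_K$ are bounded by a constant times the Sobolev norm of $h$. Since trigonometric polynomials are dense in $W^{s,p}$, it follows that $\eta_K\to0$.

Note that $(1-1/s)(n-1)/p\le s-1$, because $s\ge1$ and $s>n/p$. By \eqref{lambda}, we have $1+K/\lambda\ll K^{1-1/s}$ for $K\le L$, and $1+K/\lambda\ll(K/L)L^{1-1/s}$ for $K>L$. Hence
\[
\Delta_p(K)K^{-s}\ll\frac KL\quad(K\le L),\qquad\Delta_p(K)K^{-s}\ll\Big(\frac LK\Big)^{s-n/p}\quad(K>L).
\]
With $I=(T,2T]$, Lemma \ref{lem-main} now gives
\[
E_I(h)\ll\sum_{K\le L}\eta_K\frac KL+\sum_{K>L}\eta_K\Big(\frac LK\Big)^{s-n/p}=o(1).
\]

If $2\le K\le\lambda$, every frequency of $h_K$ has $|\bm\cdot\ba|>T^{-1/2}$, and we use \eqref{Fchar}. If $K>\lambda$, we use Lemma \ref{lem-restrict}(ii). This gives
\[
F_T(h)\ll\frac{L^{n+1}}{T^{1/2}}+L\sum_{K>\lambda}\eta_KK^{-s}\Big(\frac K\lambda\Big)^{(n-1)/p}=o(1)+o(L\lambda^{-s})=o(1).
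\]
So \eqref{main} holds.

Conversely, if $(D_s)$ fails, there are $\bm_j\neq\mathbf 0$ with $\log(1/|\bm_j\cdot\ba|)\ge2^j\|\bm_j\|^s$. The function of Lemma \ref{lem-counter} then has $\sum|c_{\bm}|\,\|\bm\|^s<\infty$. It lies in $W^{s,p}$ and does not satisfy \eqref{main}.\done

\pf{Proof of Corollary \ref{cor}}
A Lipschitz function lies in $W^{1,n+1}$. A function satisfying \eqref{decay} with $B>n$ lies in $W^{s,2}$ for $n/2<s<B-n/2$. Such an $s$ exceeds $1$, so $(D_1)$ implies $(D_s)$. In both cases Theorem \ref{thm-sob} applies.\done

\textbf{Remarks.} (a) We justify Remark 1. Let $b$ be a smooth bump function with $0\le b\le1=b(\mathbf 0)$. The Fourier coefficients of $u(\bx)=\frac1k\sum_{k<j\le2k}b(2^j\bx)$ are $O(k^{-1}(1+\|\bm\|)^{-n})$. Given $T$, add the translates of $u$ to the distinct points $\gamma\ba$ with $0<\gamma\le T$. For large $k$ we obtain a function $h$ with $\|h\|_\infty=1$, with $|c_{\bm}|\le\frac12(1+\|\bm\|)^{-n}$, and with $R_T(h)\gg\log T$. By the Banach--Steinhaus theorem, $R_T(h)$ is unbounded for some continuous $h$ satisfying \eqref{decay} with $B=n$.

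In $W^{n/p,p}$, the functions $b(2^j\bx)$ are bounded and tend weakly to $0$. So they have convex combinations $u$ of arbitrarily small norm and support, and the same argument applies.

(b) If $h\in C^1(\TT^n)$, then $\|h_K\|_\infty=o(1/K)$, and $\Delta_\infty(K)=K\min(K/L,L/K)$ does not involve $\lambda$. Thus $E_I(h)\to0$ with no Diophantine condition, and
\[
\sum_{0<\gamma\le T}h(\gamma\ba)=\frac1{2\pi}\int_0^Th(t\ba)\log\frac t{2\pi}\,dt+T\int_{\TT^n}hg_{\ba}+o(T).
\]
For such $h$, any failure of \eqref{main} is therefore due to the line $t\ba$ alone.

\section{Proof of Theorem \ref{thm-B}}

If \eqref{littleo} fails, there are $\bm_j$ with $\|\bm_j\|\to\infty$ and $\log(1/|\bm_j\cdot\ba|)\gg\|\bm_j\|^B$. Lemma \ref{lem-counter} then gives a function satisfying \eqref{decay} but not \eqref{main}.

For sufficiency, put $\kappa=B$ if $B\ge B_n$, and $\kappa=\frac{n-1}{2n+1-2B}$ if $n<B<B_n$. Let $B'=\min(B,n+\frac12)$ and $\eta=n+\frac12-B'$. By the definition of $B_n$,
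\[
1<\kappa\le B,\qquad0\le\eta<\frac12,\qquad\eta\le\frac{n-1}{2\kappa}.
\]
The hypothesis $\log|\bm\cdot\ba|=o(\|\bm\|^\kappa)$ implies that $\lambda/L^{1/\kappa}\to\infty$. By \eqref{Fchar} and Lemma \ref{lem-restrict}(i),
\[
F_T(h)\ll LT^{-1/2}+L\lambda^{-B}=o(1).
\]
By Parseval's identity, $\|h_K\|_2\ll K^{n/2-B'}$. So Lemma \ref{lem-main}, with $p=2$ and $I=(T,2T]$, gives
\[
E_I(h)\ll\sum_K\min\left\{\frac KL,\Big(\frac LK\Big)^{1/2}\right\}\left(K^{1+n/2-B'}+\frac{K^\eta}{\lambda^{(n-1)/2}}\right).
\]
Since $B'>n\ge1+n/2$, the first part tends to $0$ by dominated convergence. The second part is $O(L^\eta\lambda^{-(n-1)/2})=o(1)$. The theorem follows from \eqref{split}.\done

\section{Proof of Theorem \ref{thm-ball}}

We may assume $s\ge1$. Choose $\Omega=\by+\Omega'$ at random, with $\by$ uniform in $\TT^n$ and $\Omega'$ independent of $\by$. Here $\Omega'$ is either a uniformly random rotation of the given convex body (if $n\ge3$), or a ball about the origin with radius $\tau$ uniform in $[\tau_0,2\tau_0]$, where $0<\tau_0<\frac14$ is fixed. It suffices to prove \eqref{count} almost surely.

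Let $h=1_\Omega$, and let $\chi$ be the Fourier transform of $1_{\Omega'}$. For balls, the asymptotic formula for Bessel functions gives
\begin{equation}\label{bessel}
\chi(\bm)=\frac{\tau^{(n-1)/2}}{\pi|\bm|^{(n+1)/2}}\cos\Big(2\pi\tau|\bm|-\frac{(n+1)\pi}4\Big)+O\big(|\bm|^{-(n+3)/2}\big).
\end{equation}
In both cases
\begin{equation}\label{avdecay}
\EE|\chi(\bm)|^2\ll(1+\|\bm\|)^{-n-1};
\end{equation}
for convex bodies this is the theorem of Brandolini, Hofmann and Iosevich \cite{bhi}.

\begin{lem}\label{lem-flow}
Almost surely, $\int_0^T(h(t\ba)-|\Omega|)\,dt=o(T/\log T)$.
\end{lem}

\pf{Proof} Write $A_Tf=\frac1T\int_0^Tf(t\ba-\by)\,dt$ and $f=1_{\Omega'}-|\Omega'|$. Let $Y=\exp(2^k)$. Split $f=u+v$, where $u$ contains the frequencies with $|\bm\cdot\ba|\le Y^{-1/2}$.

Wiener's maximal ergodic theorem \cite{wie} states that $\|\sup_T|A_Tu|\|_2\ll\|u\|_2$. With \eqref{avdecay}, Lemma \ref{lem-restrict}(i) and \eqref{lambda}, it gives
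\[
\EE\sup_T|A_Tu|^2\ll\lambda(Y)^{-n-1}\ll2^{-k(n+1)/s}.
\]
By Parseval's identity, $\EE|A_Tv|^2\ll Y/T^2$. Put $t_i=Y(1+Y^{-1/4})^i$ for $i\ge0$. Since $|f|\le1$,
\[
\sup_{T\ge Y}|A_Tf|\le\sup_i|A_{t_i}u|+\sum_i|A_{t_i}v|+O(Y^{-1/4}).
\]
Therefore $\EE\sup_{T\ge Y}|A_Tf|\ll2^{-k(n+1)/(2s)}$. As $s<\frac{n+1}2$, the series $\sum_k2^k\sup_{T\ge\exp(2^k)}|A_Tf|$ converges almost surely. This proves the lemma.\done

Next we estimate $E_I(h)$. Put $a(\bm)=E_I(e(\bm\cdot\bx))$. As a function of $\by$, $E_I(h)$ is the convolution of an $L^2$ function with a finite measure, and its Fourier series is $\sum\chi(\bm)a(\bm)e(-\bm\cdot\by)$. By Lemma \ref{lem-main} and duality,
\begin{equation}\label{dual}
\sum_{\|\bm\|\le K}|a(\bm)|^2\ll(T/|I|)^{2\epsilon}\Delta_2(K)^2.
\end{equation}
With \eqref{avdecay}, this gives
\begin{equation}\label{variance}
\EE|E_I(h)|^2\ll\Big(\frac T{|I|}\Big)^{2\epsilon}\sum_K\big(K^{1-n}+\lambda^{1-n}\big)\min\Big(\frac{K^2}{L^2},\frac LK\Big).
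\end{equation}

\begin{lem}\label{lem-moments}
There is $\delta>0$ such that, for every $I$, we can write $E_I(h)=E'+E''$ with $\EE|E'|^2+\EE|E''|^4\ll L^{-1-\delta}$.
\end{lem}

\pf{Proof} Recall that $T/|I|\le L^3$. If $n\ge3$, then \eqref{variance} is $\ll L^{6\epsilon}(L^{-2}\log L+L^{-(n-1)/s})$. Since $s<\frac{n+1}2\le n-1$, we may take $E''=0$.

Let $n=2$, so that $\Omega$ is a disc and $s<\frac32$. Guided by \eqref{bessel}, we put
\begin{gather*}
E''=\frac{\sqrt\tau}\pi\sum_{2\le K\le L^3}u_K(\by,\tau),\\
u_K(\by,\tau)=\sum_{\bm}\frac{\psi_K(\bm)a(\bm)}{|\bm|^{3/2}}\cos\Big(2\pi\tau|\bm|-\frac{3\pi}4\Big)e(-\bm\cdot\by).
\end{gather*}
The Fourier coefficients of $E'=E_I(h)-E''$ are $O(|a(\bm)|(1+|\bm|)^{-5/2})$ for $|\bm|\le L^3/4$, and $O(|a(\bm)|\,|\bm|^{-3/2})$ otherwise. Since $\Delta_2(K)^2\ll\min(K^5/L^2,K^2L)$, \eqref{dual} gives
\[
\EE|E'|^2\ll L^{6\epsilon}\bigg(\sum_{K\le L^3}\frac1{L^2}+\sum_{K\ge L^3/8}\frac LK\bigg)\ll L^{-2+7\epsilon}.
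\]

The function $u_K$ solves the wave equation, with $\tau$ as the time variable. By \cite{gwz}, Theorem 1.2, a solution $u$ on $\RR^2$ satisfies
\[
\|u\|_{L^4(\RR^2\times[1,2])}\ll_\epsilon\|u(\cdot,0)\|_{W^{\epsilon,4}}+\|\partial_\tau u(\cdot,0)\|_{W^{\epsilon-1,4}}.
\]
After rescaling, the same holds for the time interval $[\tau_0,2\tau_0]$. We multiply the periodic initial data of $u_K$ by a fixed smooth cut-off equal to $1$ on $[-2,2]^2$. By finite speed of propagation, this does not change the solution on $[0,1]^2\times[\tau_0,2\tau_0]$. Using the multiplier bounds stated before the proof of Theorem \ref{thm-sob}, we get
\[
(\EE|u_K|^4)^{1/4}\ll K^{\epsilon-3/2}\|\Phi_K\|_4,\qquad\Phi_K(\by)=\sum_{\bm}\psi_K(\bm)a(\bm)e(-\bm\cdot\by).
\]
For every $f\in L^{4/3}(\TT^2)$ we have $\int\Phi_Kf=E_I(f_K)$. So by Lemma \ref{lem-main}, and since $\lambda\le L$,
\[
\|\Phi_K\|_4\ll L^{3\epsilon}\Delta_{4/3}(K)\ll L^{3\epsilon}K^{3/2}L^{1/4}\lambda^{-3/4}.
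\]
Summing over $K\le L^3$ and using \eqref{lambda}, we obtain $\EE|E''|^4\ll L^{1-3/s+24\epsilon}$. As $3/s>2$, the lemma follows on taking $\epsilon$ small.\done

\pf{Proof of Theorem \ref{thm-ball}}
Let $T=2^j$. Divide $(T,2T]$ into $\lceil L^2\rceil$ equal intervals $I$, and let $X_j$ be the average of $|E_I(h)|$ over these intervals. By Lemma \ref{lem-moments}, convexity and Markov's inequality, the probability that $X_j$ exceeds a fixed positive number is $O(j^{-1-\delta})$. By the Borel--Cantelli lemma, $X_j\to0$ almost surely.

Each interval $I$ contains $O(T/L)$ ordinates. Hence, uniformly for $T<T'\le2T$,
\[
\sum_{T<\gamma\le T'}h(\gamma\ba)=\int_T^{T'}h(t\ba)(\ell(t)+G(t))\,dt+O\Big(TX_j+\frac TL\Big).
\]
By Lemma \ref{lem-flow}, integration by parts and Lemma \ref{lem-G}, the right side is almost surely
\[
|\Omega|(N(T')-N(T))+(T'-T)\int_\Omega g_{\ba}+o(T).
\]
Summing over $j$ gives \eqref{count}.

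It remains to treat $s=\frac{n+1}2$. Take $\alpha_1=1$, and let $\alpha_2\in(0,1)$ have continued fraction denominators $q_{k+1}=\lceil\exp(q_k^s)\rceil q_k+q_{k-1}$. Then $(\alpha_1,\alpha_2)$ satisfies $(D_s)$. For almost all $(\alpha_3,\ldots,\alpha_n)$, the Borel--Cantelli lemma gives $|\bm\cdot\ba|\gg\|\bm\|^{-n-1}$ whenever $(m_3,\ldots,m_n)\ne\mathbf 0$. We thus obtain $\ba$ satisfying $(D_s)$, with $|\bm\cdot\ba|\le\exp(-\|\bm\|^s)$ for infinitely many $\bm$.

Let $\Omega$ be the random ball, and let $Z_T$ be the left side of \eqref{split}. Since $G\ll1$, we have $Z_T=E_I(h)+F_T(h)+O(1)$ uniformly in $\Omega$, where $I=(T,2T]$. By \eqref{variance}, $\EE|E_I(h)|^2\ll1$. By \eqref{Fchar}, \eqref{avdecay} and Lemma \ref{lem-restrict}(i),
\[
\EE|F_T(h)|^2\ll L^2(T^{-1}+\lambda^{-n-1})\ll1.
\]
So $Z_T$ is bounded in mean square. If \eqref{count} held almost surely, it would follow that $\EE|Z_T-Z|\to0$, where $Z=\int_\Omega g_{\ba}$.

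Now take one of the vectors $\bm$ above, and put $T=1/(12|\bm\cdot\ba|)$. Then
\[
\int_{\TT^n}(Z_T-Z)e(\bm\cdot\by)\,d\by=\chi(\bm)\bigg(\frac1T\sum_{T<\gamma\le2T}e(\gamma\,\bm\cdot\ba)+O(1)\bigg),
\]
and each term of the sum has real part at least $\frac12$. By \eqref{bessel}, for large $\|\bm\|$,
\[
\EE|Z_T-Z|\gg L\,\EE|\chi(\bm)|\gg L\|\bm\|^{-s}\gg1.
\]
This contradiction completes the proof.\done

\section{Proof of Theorem \ref{thm-box}}\label{sec-box}

Let $\Gamma$ be the lattice of integer vectors in the row space of $M$. Choose a basis $\mathbf b_1,\ldots,\mathbf b_r$ of $\Gamma$; it extends to a basis of $\ZZ^n$. Put $\Pi(\bx)=(\mathbf b_j\cdot\bx)_{j\le r}$. The vector $\ba'=\Pi(\ba)$ is the same for all $\ba\in V$.

For non-zero $\bm\in\Gamma$, a fixed integer multiple of $2\pi\,\bm\cdot\ba$ is the logarithm of a rational number other than $1$, of height $e^{O(\|\bm\|)}$. Hence $\ba'$ satisfies $(D_1)$. For $\bm\notin\Gamma$, the function $\bm\cdot\ba$ is not constant on $V$. So for almost every $\ba\in V$, the coordinates are linearly independent over $\mathbb Q$ and $g_{\ba}=g_{\ba'}\circ\Pi$. This function is non-zero, since $\PP_{\ba}$ contains a power of $p_1$.

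We first bound the contribution of the frequencies outside $\Gamma$. Put
\[
Q(T,\ba)=\sum_{\bm\notin\Gamma}\|\bm\|^{-n-1}\bigg|\sum_{0<\gamma\le T}e(\gamma\,\bm\cdot\ba)\bigg|.
\]
The kernel of $M$ has a basis of integer vectors, so the gradient of $\bm\cdot\ba$ along $V$ is bounded away from zero, uniformly for $\bm\notin\Gamma$. Thus, for any fixed ball $V_0\subset V$,
\[
\int_{V_0}\bigg|\sum_{0<\gamma\le T}e(\gamma\,\bm\cdot\ba)\bigg|^2d\ba\ll\sum_{0<\gamma,\gamma'\le T}\frac1{1+|\gamma-\gamma'|}\ll TL^3.
\]
Hence $\int_{V_0}Q(T,\ba)^2\,d\ba\ll TL^3$. By the Borel--Cantelli lemma, for almost every $\ba\in V$,
\begin{equation}\label{Q}
Q(T,\ba)\ll T^{7/8}
\end{equation}
as $T$ runs through the squares. Between consecutive squares $Q$ changes by $O(T^{1/2}L)$, so \eqref{Q} holds for all large $T$. Fix an $\ba$ with all these properties.

Let $H$ be the kernel of $\Pi:\TT^n\to\TT^r$, and write $\overline f(\bx)=\int_Hf(\bx+\bz)\,d\bz$, using the Haar probability measure on $H$. This operation keeps exactly the frequencies in $\Gamma$. By hypothesis, $\Gamma$ contains no non-zero multiple of a coordinate vector. So each coordinate of $\bz\in H$ is uniformly distributed in $\TT$.

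Let $h$ be the indicator function of the box $\prod J_i$. Let $\mathcal N_\delta$ be the set of $\bx$ such that some $x_i$ is within $\delta$ of an endpoint of $J_i$. Every coset of $H$ meets $\mathcal N_\delta$ in measure at most $4n\delta$. It follows that $\overline h=\widetilde h\circ\Pi$ for a Lipschitz function $\widetilde h$ on $\TT^r$. Applying Theorem \ref{thm-sob} in dimension $r$ to $\widetilde h$ and $\ba'$, we get
\begin{equation}\label{hbar}
\sum_{0<\gamma\le T}\overline h(\gamma\ba)=|\Omega|N(T)+T\int_\Omega g_{\ba}+o(T).
\end{equation}

Take $\delta=L^{-2}$. By smoothing slightly smaller and larger boxes, we find functions $0\le h^-\le h\le h^+\le1$ that agree outside $\mathcal N_\delta$ and whose Fourier coefficients at $\bm\neq\mathbf 0$ are $O((\delta\|\bm\|)^{-n-1})$. Then $\overline{h^\pm}=\overline h+O(\delta)$ everywhere, and so
\[
\sum_{0<\gamma\le T}h^\pm(\gamma\ba)=\sum_{0<\gamma\le T}\overline h(\gamma\ba)+O\big(\delta N(T)+\delta^{-n-1}Q(T,\ba)\big).
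\]
The error term is $o(T)$ by \eqref{Q}. Together with \eqref{hbar}, this proves \eqref{count}.\done

\begin{thebibliography}{99}
\bibitem{bw} A. Baker and G. W\"ustholz, Logarithmic forms and group varieties, \textit{J. Reine Angew. Math.} \textbf{442} (1993), 19--62.

\bibitem{bltz} O. Beckwith, D. Liu, J. Thorner and A. Zaharescu, A zero density estimate and fractional imaginary parts of zeros for $\mathrm{GL}_2$ $L$-functions, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{174} (2023); arXiv:2103.01956.

\bibitem{bhi} L. Brandolini, S. Hofmann and A. Iosevich, Sharp rate of average decay of the Fourier transform of a bounded set, \textit{Geom. Funct. Anal.} \textbf{13} (2003), 671--680.

\bibitem{fmz} K. Ford, X. Meng and A. Zaharescu, Simultaneous distribution of the fractional parts of Riemann zeta zeros, \textit{Bull. London Math. Soc.} \textbf{49} (2017), 1--9; arXiv:1511.06814.

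\bibitem{fsz} K. Ford, K. Soundararajan and A. Zaharescu, On the distribution of imaginary parts of zeros of the Riemann zeta function, II, \textit{Math. Ann.} \textbf{343} (2009), 487--505.

\bibitem{fz} K. Ford and A. Zaharescu, On the distribution of imaginary parts of zeros of the Riemann zeta function, \textit{J. Reine Angew. Math.} \textbf{579} (2005), 145--158.

\bibitem{fujii} A. Fujii, On the distribution of the zeros of the Riemann zeta function in short intervals, \textit{Bull. Amer. Math. Soc.} \textbf{81} (1975), 139--142.

\bibitem{gal} P. X. Gallagher, The large sieve, \textit{Mathematika} \textbf{14} (1967), 14--20.

\bibitem{gwz} L. Guth, H. Wang and R. Zhang, A sharp square function estimate for the cone in $\RR^3$, \textit{Ann. of Math. (2)} \textbf{192} (2020), 551--581.

\bibitem{hla} E. Hlawka, \"Uber die Gleichverteilung gewisser Folgen, welche mit den Nullstellen der Zetafunktion zusammenh\"angen, \textit{\"Osterreich. Akad. Wiss. Math.-Naturwiss. Kl. S.-B. II} \textbf{184} (1975), 459--471.

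\bibitem{ken} D. G. Kendall, On the number of lattice points inside a random oval, \textit{Quart. J. Math. Oxford} \textbf{19} (1948), 1--26.

\bibitem{lz} D. Liu and A. Zaharescu, Races with imaginary parts of zeros of the Riemann zeta function and Dirichlet $L$-functions, \textit{J. Math. Anal. Appl.} \textbf{494} (2021), 124591.

\bibitem{radema} H. Rademacher, Fourier analysis in number theory, Symposium on Harmonic Analysis and Related Integral Transforms, Cornell University, Ithaca, 1956.

\bibitem{Titch} E. C. Titchmarsh, \textit{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{wie} N. Wiener, The ergodic theorem, \textit{Duke Math. J.} \textbf{5} (1939), 1--18.
\end{thebibliography}

\end{document}
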